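\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\osc}{osc}
\newcommand{\E}{\mathbb E}

\begin{document}
\title[Bruck's Theorem for Amenable Groups]{Approximate Fixed Points and Bruck's Theorem for Amenable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group is shown to be amenable if and only if each of its nonexpansive actions on a bounded convex subset of a Banach space has approximate common fixed points in norm.
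No affinity, compactness or weak continuity is assumed.
For a countable amenable group acting on a bounded closed convex set, the common fixed point set is the fixed point set of a single nonexpansive mapping.
It follows that Bruck's common fixed point theorem holds for all amenable groups and, in the weakly compact case, for all amenable locally compact groups.
This settles Bruck's 1974 question for these groups and answers a question of Borzdy\'nski, whose class of retractively amenable groups turns out to be the class of all amenable groups.
It is also shown that every infinite group acts by surjective isometries, without a common fixed point, on a weakly compact convex subset of an $L^1$-space.
\end{abstract}

\maketitle

\section{Introduction}

If an amenable group acts affinely on a bounded convex set, then the average of an orbit over a F{\o}lner set is almost fixed.
This is the mechanism behind Day's fixed point theorem \cite{Day}, and the existence of such approximate fixed points characterizes amenability \cite{BMP}.
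For a nonexpansive action the argument fails at its first step, because the mappings do not commute with averages.
Barycenters in metric spaces \cite{ESH,Navas,DL,Basso} repair it when the group preserves a suitable system of geodesics; see also \cite{Schlicht}.
In general there is no such system (Remark~\ref{rem:no-equivariant}).

Two classical problems ask how much of the affine theory survives.
Lau \cite{Lau} asked for a nonexpansive version of Day's theorem for weak$^*$-continuous actions on weak$^*$-compact convex sets; see \cite{LZ}, and \cite{BW} for the commutative case.
Bruck \cite{Bruck} worked without weak continuity.
He proved that fixed point properties for single nonexpansive mappings pass to commuting families, and asked whether they pass to left reversible semigroups \cite[Remark~3]{Bruck}; see also \cite{Naderi}.
Every group is left reversible, and the answer is positive for weakly compact convex sets with normal structure \cite{Lim}.

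Recently Borzdy\'nski \cite{Bor} solved both problems for elementary amenable groups, by induction along the operations which build them from finite and cyclic groups.
He asked whether his extension of Bruck's theorem holds for all amenable groups \cite[Question~4]{Bor}.
Such an induction cannot reach groups of intermediate growth \cite{Grig}, the Basilica group \cite{BV}, or infinite finitely generated simple amenable groups \cite{JM}.

In this paper we show that F{\o}lner averaging itself has a nonlinear counterpart.
Let an arbitrary group $G$ act by isometries on a bounded closed convex set $C$.
To every nonempty finite $F\subseteq G$ we attach a nonexpansive mapping $P_F\colon C\to C$, which fixes the common fixed points and satisfies
$$
	\|gP_Fx-P_Fx\|\leq\frac{|gF\triangle F|}{|gF\cup F|}\diam C,
	\qquad g\in G,\ x\in C
$$
(Theorem~\ref{thm:main}).
Up to a factor of two, this is the estimate that ordinary averages satisfy for affine actions.
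Hence every nonexpansive action of an amenable group on a bounded convex set has approximate fixed points.
The converse holds already for weakly compact convex subsets of $L^1$-spaces (Theorem~\ref{thm:characterization}), although on such sets weakly continuous isometric actions of all groups have fixed points \cite{Wis}.

For a countable amenable group we combine the mappings $P_F$ into one nonexpansive mapping with the same fixed points as the group (Theorem~\ref{thm:single}).
Thus the fixed point property alone implies the common fixed point property for these groups, without compactness, separability or Bruck's conditional fixed point property.
Under Bruck's hypotheses we obtain his full conclusion for all amenable groups (Theorem~\ref{thm:bruck}), and in the weakly compact case for all amenable locally compact groups (Theorem~\ref{thm:lc}).
A weak$^*$ limit of the $P_F$ gives the retraction form of Lau's conjecture for discrete amenable groups, which answers \cite[Questions~1 and~3]{Bor}.

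The idea is as follows.
Each $g\in G$ transports the linear midpoint operation of $C$ to a new one.
To combine the operations indexed by $F$ we must put $F$ in some order, and $G$ need not have an invariant order.
We therefore let the order evolve by card shuffling, and average over the coin attached to $g$ with the midpoint operation of $g$.
In the limit the initial order is forgotten, while the construction stays exactly compatible with passing to subsets of $F$.
The shuffle is the classical inverse riffle shuffle \cite{AD}.
Defining a canonical mean as a limit of repeated averaging is in the spirit of \cite{ESH,Navas}, and comparing two sets through their first elements in a random order is Broder's device \cite{Broder}.

Bruck's question for nonamenable groups and for general left reversible semigroups is not settled here.
We return to it at the end.

\section{Preliminaries}

Groups are discrete unless they are called locally compact, and convex sets are nonempty.
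A \emph{nonexpansive representation} of a group $G$ on a subset $D$ of a Banach space is a family $\mathcal G=\{T_g:g\in G\}$ of nonexpansive self-mappings of $D$ with $T_gT_h=T_{gh}$.
As in \cite{Bor}, $T_e$ need not be the identity.
If it is, then all $T_g$ are surjective isometries; we then speak of an \emph{action by isometries} and write $gx$ for $T_gx$.
The set of common fixed points is denoted by $\Fix\mathcal G$.
The representation has \emph{approximate fixed points} if, for every finite $A\subseteq G$ and $\varepsilon>0$, some $x\in D$ satisfies $\|T_gx-x\|\leq\varepsilon$ for all $g\in A$.

A nonempty set $D\subseteq C$ is a \emph{nonexpansive retract} of $C$ if some nonexpansive $R\colon C\to D$ fixes $D$ pointwise.
Given a nonexpansive representation on such a set $D$, put
\begin{equation}\label{eq:reduction}
	D_0:=T_e(D),\qquad r:=T_eR.
\end{equation}
Then $r$ is a nonexpansive retraction of $C$ onto $D_0$, the group acts on $D_0$ by isometries, and $\Fix\mathcal G\subseteq D_0$.
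If $C$ is closed, then so is $D_0=\Fix r$.

For nonempty finite sets $F,H$ we write
$$
	\vartheta(F,H):=\frac{|F\triangle H|}{|F\cup H|}.
$$
We use the following standard facts on amenability \cite{Paterson}.
A group $G$ is amenable if and only if it has a net $(F_\alpha)$ of nonempty finite subsets with $\vartheta(gF_\alpha,F_\alpha)\to0$ for all $g\in G$ (F{\o}lner's condition).
A locally compact group is amenable if and only if it has a net of probability densities $\phi_\alpha\in L^1(G)$ with $\|g\phi_\alpha-\phi_\alpha\|_1\to0$ uniformly for $g$ in compact sets (Reiter's condition).
Solvable groups are amenable, and amenability passes to closed subgroups and to quotients.

A bounded closed convex set $C$ has the \emph{fixed point property} (FPP) if $\Fix T\neq\varnothing$ for every nonexpansive $T\colon C\to C$.
It has the \emph{conditional fixed point property} (CFPP) if, for every such $T$, the set $\Fix T$ is either empty or meets each closed convex $T$-invariant subset of $C$.
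We need the one-mapping case of \cite[Theorem~1]{Bruck}, and \cite[Lemma~3]{Bruck}.

\begin{theorem}[Bruck]\label{thm:bruck-classical}
Let $C$ be a bounded closed convex subset of a Banach space, with FPP and CFPP.
\begin{enumerate}[\upshape(i)]
\item If $C$ is weakly compact or separable, then $\Fix T$ is a nonexpansive retract of $C$ for every nonexpansive $T\colon C\to C$.
\item If $C$ is weakly compact, then the intersection of a downward directed family of nonexpansive retracts of $C$ is a nonempty nonexpansive retract of $C$.
\end{enumerate}
\end{theorem}

The next result is used only for locally compact groups.

\begin{theorem}[Rickert, van Dantzig]\label{thm:structure}
Every amenable locally compact group $G$ has a closed solvable normal subgroup $N$ such that $G/N$ has a compact open subgroup.
\end{theorem}

Here $N$ is the radical of the identity component $G_0$.
The quotient $G_0/N$ is compact by \cite{Rickert}; see also \cite[Chapter~3]{Paterson}.
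The totally disconnected group $G/G_0$ has a compact open subgroup by van Dantzig's theorem, and its preimage in $G/N$ is compact and open.

\section{Results}

Very little convexity is needed for the main construction.

\begin{definition}
A \emph{midpoint map} on a metric space $(M,d)$ is a mapping $m\colon M\times M\to M$ such that $m(x,x)=x$ and
\begin{equation}\label{eq:midpoint}
	d\bigl(m(x,y),m(x',y')\bigr)\leq\tfrac12d(x,x')+\tfrac12d(y,y')
\end{equation}
for all $x,y,x',y'\in M$.
\end{definition}

If $r$ is a nonexpansive retraction of a convex set onto $D_0$, then $m(x,y):=r\bigl(\frac{x+y}2\bigr)$ is a midpoint map on $D_0$.
Every space with a conical bicombing \cite{Basso} also has one.

\subsection{Averaging with several midpoint maps}

In this subsection $M$ is a complete metric space and $(m_i)_{i\in I}$ is an arbitrary family of midpoint maps on $M$.

For a finite set $F\subseteq I$, let $\Ord(F)$ be the set of lists in which each element of $F$ occurs exactly once.
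For $\sigma\in\Ord(F)$ and $H\subseteq F$, let $\sigma|_H\in\Ord(H)$ be obtained by deleting the entries outside $H$.
The symbols $\E_A$ and $\E_B$ denote uniform averages over the set $2^F$ of subsets of $F$, and $\E_\sigma$ denotes the uniform average over $\Ord(F)$.

For $\sigma\in\Ord(F)$ and $\varphi\colon2^F\to M$ we define a point $\mu_\sigma(\varphi)\in M$ recursively.
If $F=\varnothing$, it is $\varphi(\varnothing)$.
If $\sigma$ consists of $i$ followed by $\sigma'\in\Ord(F\setminus\{i\})$, put
$$
	\mu_\sigma(\varphi):=m_i\bigl(\mu_{\sigma'}(\varphi^0),\mu_{\sigma'}(\varphi^1)\bigr),
$$
where $\varphi^0(A):=\varphi(A)$ and $\varphi^1(A):=\varphi(A\cup\{i\})$ for $A\subseteq F\setminus\{i\}$.

\begin{lemma}[Ordered averages]\label{lem:ordered}
Let $\sigma,\tau\in\Ord(F)$ and $\varphi,\psi\colon2^F\to M$.
\begin{enumerate}[\upshape(i)]
\item If $\varphi$ is constant with value $x$, then $\mu_\sigma(\varphi)=x$.
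\item $d(\mu_\sigma(\varphi),\mu_\sigma(\psi))\leq\E_A\,d(\varphi(A),\psi(A))$.
\item $d(\mu_\sigma(\varphi),\mu_\tau(\psi))\leq\E_A\E_B\,d(\varphi(A),\psi(B))$.
\item If $H\subseteq F$ and $\varphi(A)=\xi(A\cap H)$ for some $\xi\colon2^H\to M$, then $\mu_\sigma(\varphi)=\mu_{\sigma|_H}(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertions (i) and (ii) follow by induction on $|F|$ from $m_i(x,x)=x$ and \eqref{eq:midpoint}.
Together they give
\begin{equation}\label{eq:jensen}
	d(\mu_\sigma(\varphi),z)\leq\E_A\,d(\varphi(A),z),\qquad z\in M.
\end{equation}
Apply this with $z=\mu_\tau(\psi)$, and then to $\mu_\tau(\psi)$ with $z=\varphi(A)$, to obtain (iii).

We prove (iv) by induction on $|F|$, the case $F=\varnothing$ being trivial.
Let $\sigma$ consist of $i$ followed by $\sigma'$.
If $i\notin H$, then $\varphi^0=\varphi^1$ and $\sigma|_H=\sigma'|_H$, so
$\mu_\sigma(\varphi)=\mu_{\sigma'}(\varphi^0)=\mu_{\sigma|_H}(\xi)$.
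If $i\in H$, put $H':=H\setminus\{i\}$.
Then $\sigma|_H$ consists of $i$ followed by $\sigma'|_{H'}$, and $\varphi^k(A)=\xi^k(A\cap H')$ for $k=0,1$.
Hence $\mu_{\sigma'}(\varphi^k)=\mu_{\sigma'|_{H'}}(\xi^k)$, and it remains to apply $m_i$.
\end{proof}

We now remove the dependence on the order.
For $A\subseteq F$ and $\sigma\in\Ord(F)$, let $A*\sigma$ be the list $\sigma|_A$ followed by $\sigma|_{F\setminus A}$.
In other words, the entries in $A$ are moved to the front.
This operation is compatible with restriction:
\begin{equation}\label{eq:restriction}
	(A*\sigma)|_H=(A\cap H)*(\sigma|_H),\qquad H\subseteq F.
\end{equation}
For $f\colon\Ord(F)\to M$, define $\Phi_Ff\colon\Ord(F)\to M$ by
$$
	(\Phi_Ff)(\sigma):=\mu_\sigma\bigl(A\mapsto f(A*\sigma)\bigr).
$$

\begin{lemma}[Shuffling]\label{lem:shuffle}
Let $F\subseteq I$ be nonempty and finite.
For every $f\colon\Ord(F)\to M$ the limit
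$$
	L_F(f):=\lim_{k\to\infty}(\Phi_F^kf)(\sigma)
$$
exists and does not depend on $\sigma\in\Ord(F)$. Moreover:
\begin{enumerate}[\upshape(i)]
\item If $f$ is constant with value $x$, then $L_F(f)=x$.
\item $d(L_F(f),L_F(f'))\leq\E_\sigma\,d(f(\sigma),f'(\sigma))$ for all $f,f'$.
\item If $\varnothing\neq H\subseteq F$ and $f(\sigma)=h(\sigma|_H)$ for some $h\colon\Ord(H)\to M$, then $L_F(f)=L_H(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F=\{i_1,\dots,i_n\}$, $\Phi:=\Phi_F$ and $\osc f:=\diam f(\Ord(F))$.
Lemma~\ref{lem:ordered}(iii) gives
\begin{equation}\label{eq:independent}
	d(\Phi f(\sigma),\Phi f(\tau))\leq\E_A\E_B\,d\bigl(f(A*\sigma),f(B*\tau)\bigr).
\end{equation}
In particular, $\osc\Phi f\leq\osc f$.
Using \eqref{eq:independent} $n$ times, we bound $d(\Phi^nf(\sigma),\Phi^nf(\tau))$ by the average of the $4^{n^2}$ numbers
$$
	d\bigl(f(A_n*\dots*A_1*\sigma),\,f(B_n*\dots*B_1*\tau)\bigr),
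	\qquad A_k,B_k\subseteq F,
$$
where the products are evaluated from the right.
Each of them is at most $\osc f$.
At least one is zero: for $A_k=B_k=\{i_k\}$, $k=1,\dots,n$, both lists equal $(i_n,\dots,i_1)$.
Therefore
$$
	\osc\Phi^nf\leq(1-4^{-n^2})\osc f,
$$
and $\sum_k\osc\Phi^kf<\infty$.
By \eqref{eq:jensen} we have $d(\Phi^{k+1}f(\sigma),\Phi^kf(\sigma))\leq\osc\Phi^kf$.
So $(\Phi^kf(\sigma))_k$ is a Cauchy sequence, and its limit is the same for all $\sigma$.

Assertion (i) follows from Lemma~\ref{lem:ordered}(i).

For (ii), let $A$ and $\sigma$ be independent and uniformly distributed.
Every permutation $\pi$ of $F$ satisfies $\pi(A*\sigma)=\pi A*\pi\sigma$, so the distribution of $A*\sigma$ is invariant under all permutations of $F$.
Hence it is uniform on $\Ord(F)$.
By Lemma~\ref{lem:ordered}(ii),
$$
	\E_\sigma\,d(\Phi f(\sigma),\Phi f'(\sigma))
	\leq\E_\sigma\E_A\,d(f(A*\sigma),f'(A*\sigma))
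	=\E_\sigma\,d(f(\sigma),f'(\sigma)).
$$
Iterate and pass to the limit.

For (iii), equation~\eqref{eq:restriction} gives $f(A*\sigma)=h((A\cap H)*(\sigma|_H))$.
Lemma~\ref{lem:ordered}(iv) now yields $(\Phi_Ff)(\sigma)=(\Phi_Hh)(\sigma|_H)$.
By induction $(\Phi_F^kf)(\sigma)=(\Phi_H^kh)(\sigma|_H)$ for all $k$, and the limits agree.
\end{proof}

\begin{proposition}[Unordered averages]\label{prop:average}
There are mappings $b_F\colon M^I\to M$, indexed by the nonempty finite sets $F\subseteq I$, with the following properties for all $\mathbf x=(x_i)$ and $\mathbf y=(y_i)$ in $M^I$.
\begin{enumerate}[\upshape(i)]
\item If $x_i=x$ for all $i\in F$, then $b_F(\mathbf x)=x$.
\item $d(b_F(\mathbf x),b_F(\mathbf y))\leq\frac1{|F|}\sum_{i\in F}d(x_i,y_i)$.
\item $d(b_F(\mathbf x),b_H(\mathbf x))\leq\vartheta(F,H)\diam\{x_i:i\in F\cup H\}$.
\item Suppose that a group $G$ acts on $I$, and on $M$ by isometries, so that
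\begin{equation}\label{eq:covariant}
	g\,m_i(x,y)=m_{gi}(gx,gy),\qquad g\in G,\ i\in I,\ x,y\in M.
\end{equation}
Then $g\,b_F(\mathbf x)=b_{gF}(g\mathbf x)$, where $(g\mathbf x)_{gi}:=gx_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\min\sigma$ denote the first entry of a list $\sigma$, and put
$$
	b_F(\mathbf x):=L_F(\sigma\mapsto x_{\min\sigma}).
$$
The first entry of a uniformly distributed list is uniformly distributed on $F$.
So (i) and (ii) follow from the corresponding parts of Lemma~\ref{lem:shuffle}.

By Lemma~\ref{lem:shuffle}(iii), both points in (iii) can be computed on $F\cup H$:
$$
	b_F(\mathbf x)=L_{F\cup H}\bigl(\sigma\mapsto x_{\min(\sigma|_F)}\bigr),
	\qquad
	b_H(\mathbf x)=L_{F\cup H}\bigl(\sigma\mapsto x_{\min(\sigma|_H)}\bigr).
$$
These two functions agree at every $\sigma\in\Ord(F\cup H)$ with $\min\sigma\in F\cap H$.
The proportion of the remaining lists is $\vartheta(F,H)$, so Lemma~\ref{lem:shuffle}(ii) gives (iii).

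For (iv), induction on $|F|$ and \eqref{eq:covariant} show that
$$
	g\,\mu_\sigma(\varphi)=\mu_{g\sigma}\bigl(B\mapsto g\varphi(g^{-1}B)\bigr),
$$
where $g\sigma\in\Ord(gF)$ and $B$ runs over the subsets of $gF$.
Given $f\colon\Ord(F)\to M$, define $f^g\colon\Ord(gF)\to M$ by $f^g(g\sigma):=gf(\sigma)$.
Since $g(A*\sigma)=gA*g\sigma$, we obtain $(\Phi_Ff)^g=\Phi_{gF}(f^g)$, and hence $gL_F(f)=L_{gF}(f^g)$.
For $f(\sigma)=x_{\min\sigma}$ we have $f^g(\tau)=(g\mathbf x)_{\min\tau}$, which proves (iv).
\end{proof}

\subsection{Approximate fixed points and amenability}

\begin{theorem}[Nonlinear F{\o}lner averages]\label{thm:main}
Let a group $G$ act by isometries on a nonempty complete metric space $M$ which has a midpoint map.
There are nonexpansive mappings $P_F\colon M\to M$, indexed by the nonempty finite sets $F\subseteq G$, such that for all $g\in G$ and $x\in M$,
\begin{align}
	d(gP_Fx,P_Fx)&\leq\vartheta(gF,F)\diam\{hx:h\in gF\cup F\},\label{eq:folner}\\
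	d(P_Fx,x)&\leq\max_{h\in F}d(hx,x).\label{eq:control}
\end{align}
In particular, if $G$ is amenable and the orbits are bounded, then the action has approximate fixed points.
\end{theorem}

\begin{proof}
Let $m$ be a midpoint map on $M$.
Take $I:=G$, with the action by left translations, and put
$$
	m_h(x,y):=h\,m(h^{-1}x,h^{-1}y),\qquad h\in G.
$$
These are midpoint maps satisfying \eqref{eq:covariant}.
Define $P_Fx:=b_F\bigl((hx)_{h\in G}\bigr)$.
By Proposition~\ref{prop:average}(ii), $P_F$ is nonexpansive, and comparison with the constant family $x$ gives \eqref{eq:control}.
The family $\mathbf x=(hx)_{h\in G}$ satisfies $g\mathbf x=\mathbf x$, so part (iv) gives $gP_Fx=P_{gF}x$.
Now \eqref{eq:folner} is part (iii).
The last assertion follows from F{\o}lner's condition.
\end{proof}

When the mappings are continuous in a compact topology, we can pass to the limit.
The setting below is that of \cite{Bor}; it includes weak$^*$-compact convex sets with $\tau$ the weak$^*$ topology.

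\begin{corollary}\label{cor:lau}
Let $\tau$ be a Hausdorff vector topology on a Banach space for which the norm is lower semicontinuous, and let $C$ be a bounded, norm-closed, $\tau$-compact convex set.
Let $\mathcal G$ be a representation of an amenable group by $\tau$-continuous nonexpansive self-mappings of a $\tau$-closed nonexpansive retract $D$ of $C$.
Then $\Fix\mathcal G$ is a nonempty nonexpansive retract of $C$.
\end{corollary}

\begin{proof}
Take $D_0$ and $r$ from \eqref{eq:reduction}, and apply Theorem~\ref{thm:main} to $D_0$.
For a F{\o}lner net $(F_\alpha)$ put $Q_\alpha:=P_{F_\alpha}r\colon C\to D$.
Passing to a subnet, we may assume that $Q_\alpha\to P\colon C\to D$ pointwise in $\tau$.
Lower semicontinuity of the norm shows that $P$ is nonexpansive.
Together with $\tau$-continuity of $T_g$ and \eqref{eq:folner}, it also gives
$$
	\|T_gPx-Px\|\leq\liminf_\alpha\|T_gQ_\alpha x-Q_\alpha x\|=0.
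$$
By \eqref{eq:control}, each $Q_\alpha$ fixes $\Fix\mathcal G$ pointwise, and so does $P$.
\end{proof}

Without continuity, approximate fixed points are all that can be expected, even on weakly compact sets.
Like Alspach's example \cite{Alspach}, the next construction identifies a function with a region bounded by its graph.
It may be viewed as a many-variable version of Schechtman's nonaffine isometry, which inverts monotone functions; see \cite{BM}.
The last step is the standard argument on almost invariant sets of Bernoulli shifts; compare \cite{KT}.

\begin{theorem}\label{thm:example}
Every group $G$ acts by isometries on a weakly compact convex subset $K_G$ of an $L^1$-space in such a way that
\begin{enumerate}[\upshape(i)]
\item there is no common fixed point if $G$ is infinite;
\item there are no approximate fixed points if $G$ is not amenable.
\end{enumerate}
In particular, some weakly compact convex subset of $L^1[0,1]$ has a fixed point free surjective isometry.
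\end{theorem}

\begin{proof}
Give each cube $[0,1]^J$ the product of Lebesgue measures.
For $u\in[0,1]^J$, let $u^{j,t}$ be obtained by replacing $u_j$ with $t$.
Call $f\in L^1([0,1]^J)$ \emph{increasing} if, for each $j\in J$,
$$
	\bigl(f(u^{j,t})-f(u)\bigr)(t-u_j)\geq0\qquad\text{for almost every }(u,t).
$$
The mapping $(u,t)\mapsto u^{j,t}$ preserves measure, so this condition defines a closed convex subset of $L^1([0,1]^J)$.
Put
$$
	K_G:=\Bigl\{f\in L^1\bigl([0,1]^{G\setminus\{e\}}\bigr):f\text{ is increasing},\ 0\leq f\leq1,\ \int f=\tfrac12\Bigr\}.
$$
This is a nonempty closed convex subset of an order interval, hence weakly compact.
Let $X$ be the set of increasing $\{0,1\}$-valued functions in $L^1([0,1]^G)$ with integral $\frac12$.

Write $u\in[0,1]^G$ as $(u_e,u')$.
For $f\in K_G$, let $\chi_f$ be the indicator of $\{u:u_e>1-f(u')\}$.
Then $\chi_f\in X$, and $\|\chi_f-\chi_{f'}\|_1=\|f-f'\|_1$ by Fubini's theorem.
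Conversely, let $\chi\in X$ and put $f(u'):=\int_0^1\chi(t,u')\,dt$, so that $f\in K_G$.
For almost every $u'$ we have $\chi(s,u')\leq\chi(t,u')$ for almost all pairs $s<t$.
The sets
$$
	\{s\leq1-f(u'):\chi(s,u')=1\}\quad\text{and}\quad\{t>1-f(u'):\chi(t,u')=0\}
$$
then have equal measure and a null product, so both are null.
Thus $\chi=\chi_f$, and $K_G$ is isometric to $X$.
The formula
$$
	(g\chi)(u):=\chi\bigl((u_{gh})_{h\in G}\bigr)
$$
defines an action of $G$ on $X$ by isometries, which we transfer to $K_G$.

Fix an orthonormal basis of $L^2[0,1]$ containing the constant $1$.
Finite products of its members, taken in distinct coordinates, form an orthonormal basis of $L^2([0,1]^G)$.
For a nonempty finite $J\subseteq G$, let $\chi^J$ be the orthogonal projection of $\chi$ onto the closed span of the products whose nonconstant factors occupy exactly the coordinates in $J$.
For $\chi\in X$ we have $\sum_J\|\chi^J\|_2^2=\frac12-\frac14=\frac14$, so
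$$
	p_\chi:=4\sum_J\|\chi^J\|_2^2\,\frac{\mathbf 1_J}{|J|}
$$
is a probability vector in $\ell^1(G)$.
Since $\|(g\chi)^{gJ}\|_2=\|\chi^J\|_2$, we have $p_{g\chi}=gp_\chi$.
For $\chi,\eta\in X$, the Cauchy--Schwarz inequality gives
\begin{align*}
	\|p_\chi-p_\eta\|_1
	&\leq4\sum_J\|\chi^J-\eta^J\|_2\bigl(\|\chi^J\|_2+\|\eta^J\|_2\bigr)\\
	&\leq4\|\chi-\eta\|_2=4\|\chi-\eta\|_1^{1/2}.
\end{align*}
A common fixed point therefore yields an invariant probability vector in $\ell^1(G)$, which forces $G$ to be finite.
Approximate fixed points yield Reiter's condition.
For the last assertion take $G=\mathbb Z$; the ambient space is then linearly isometric to $L^1[0,1]$.
\end{proof}

\begin{remark}\label{rem:no-equivariant}
If the condition $\int f=\frac12$ is dropped, the same construction gives an action on a larger weakly compact convex set, and this action fixes the constants $0$ and $1$.
Every metric midpoint of these two points lies in $K_G$.
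So for infinite $G$ there is no equivariant midpoint map, and Theorem~\ref{thm:main} cannot be proved by first finding an invariant convex structure.
\end{remark}

Following \cite{Bor}, call a group \emph{retractively amenable} if the conclusion of Corollary~\ref{cor:lau} holds for it in every dual Banach space, with $\tau$ the weak$^*$ topology.

\begin{theorem}[Characterization of amenability]\label{thm:characterization}
The following are equivalent for a group $G$.
\begin{enumerate}[\upshape(a)]
\item $G$ is amenable.
\item Every nonexpansive representation of $G$ on a bounded convex subset of a Banach space has approximate fixed points.
\item Every action of $G$ by isometries on a weakly compact convex subset of an $L^1$-space has approximate fixed points.
\item $G$ is retractively amenable.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a)$\Rightarrow$(b), extend the representation to the closure of the set and apply Theorem~\ref{thm:main} to the corresponding set $D_0$.
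Approximate fixed points in the closure give approximate fixed points in the set itself.
The implication (b)$\Rightarrow$(c) is trivial, (c)$\Rightarrow$(a) is Theorem~\ref{thm:example}(ii), and (a)$\Rightarrow$(d) is Corollary~\ref{cor:lau}.
Finally, (d) applied to the set of means on $\ell^\infty(G)$ gives an invariant mean.
\end{proof}

\subsection{Bruck's theorem for amenable groups}

Bruck \cite{Bruck} combined a descending sequence of nonexpansive retractions by means of rapidly decreasing weights.
His method also works for mappings whose values are only approximately fixed.

\begin{lemma}\label{lem:series}
Let $C$ be a bounded closed convex subset of a Banach space, let $Z\subseteq C$ be closed, and let $\mathcal S$ be a nonempty countable family of nonexpansive mappings $Z\to C$.
For nonempty finite $A\subseteq\mathcal S$ and $z\in Z$, put $\delta_A(z):=\max_{S\in A}\|Sz-z\|$.
Suppose that for every such $A$ and every $\varepsilon>0$ there are a nonexpansive $Q\colon C\to Z$ and a nonempty finite $B\subseteq\mathcal S$ with
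$$
	\delta_A(Qx)\leq\varepsilon\quad(x\in C),
	\qquad
	\|Qz-z\|\leq\delta_B(z)\quad(z\in Z).
$$
Then there is a nonexpansive $T\colon C\to C$ with
$\Fix T=\{z\in Z:Sz=z\text{ for all }S\in\mathcal S\}$.
\end{lemma}

\begin{proof}
Put $\lambda_n:=n/(n+1)!$ for $n\geq1$.
Then $\sum_n\lambda_n=1$ and $\sum_{k>n}\lambda_k=\lambda_n/n$.
Write $\mathcal S=\{S_1,S_2,\dots\}$, with repetitions allowed.
Recursively, let $Q_n$ and $B_n$ be given by the hypothesis for
$$
	A_n:=\{S_1,\dots,S_n\}\cup B_1\cup\dots\cup B_{n-1},
	\qquad\varepsilon:=\lambda_n/n.
$$
The mapping $T:=\sum_n\lambda_nQ_n$ is a nonexpansive self-mapping of $C$.
A common fixed point of $\mathcal S$ is fixed by every $Q_n$, and hence by $T$.

Conversely, let $Tx=x$ and put $y_n:=Q_nx\in Z$.
For $k<n$ we have $B_k\subseteq A_n$, so
$$
	\|Q_kx-y_n\|\leq\|x-y_n\|+\|Q_ky_n-y_n\|\leq\|x-y_n\|+\lambda_n/n.
$$
Splitting the series at $k=n$, where the term vanishes, we get
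$$
	\|x-y_n\|\leq\sum_k\lambda_k\|Q_kx-y_n\|
	\leq(1-\lambda_n)\|x-y_n\|+\frac{\lambda_n}n(1+\diam C).
$$
Thus $\|x-y_n\|\leq(1+\diam C)/n$.
In particular, $y_n\to x$ and $x\in Z$.
Since $\|Sy_n-y_n\|\to0$ for each $S\in\mathcal S$, it follows that $Sx=x$.
\end{proof}

\begin{theorem}[Reduction to one mapping]\label{thm:single}
Let $C$ be a bounded closed convex subset of a Banach space, and let $\mathcal G$ be a nonexpansive representation of a countable amenable group $G$ on a nonexpansive retract of $C$.
Then $\Fix\mathcal G=\Fix T$ for some nonexpansive $T\colon C\to C$.
In particular, $\Fix\mathcal G\neq\varnothing$ whenever $C$ has FPP.
\end{theorem}

\begin{proof}
Take $D_0$ and $r$ from \eqref{eq:reduction}.
Apply Lemma~\ref{lem:series} with $Z:=D_0$ and $\mathcal S:=\{T_g|_Z:g\in G\}$.
By \eqref{eq:folner} and \eqref{eq:control}, its hypothesis is satisfied by $Q:=P_Fr$ and $B:=\{T_h|_Z:h\in F\}$ for a suitable F{\o}lner set $F$.
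\end{proof}

\begin{theorem}[Bruck's theorem for amenable groups]\label{thm:bruck}
Let $C$ be a bounded closed convex subset of a Banach space, with FPP and CFPP, which is weakly compact or separable.
Let $\mathcal G$ be a nonexpansive representation of an amenable group $G$ on a nonexpansive retract of $C$.
Then $\Fix\mathcal G$ is a nonempty nonexpansive retract of $C$.
\end{theorem}

\begin{proof}
For a countable subgroup $H\leq G$, put $C_H:=\Fix\{T_h:h\in H\}$.
By Theorems~\ref{thm:single} and~\ref{thm:bruck-classical}(i), each $C_H$ is a nonempty nonexpansive retract of $C$.
These sets are closed and downward directed, and their intersection is $\Fix\mathcal G$.
If $C$ is weakly compact, Theorem~\ref{thm:bruck-classical}(ii) applies.
If $C$ is separable, then by Lindel\"of's theorem countably many of the sets $C_H$ already have intersection $\Fix\mathcal G$.
The corresponding subgroups generate a countable subgroup $H$ with $C_H=\Fix\mathcal G$.
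\end{proof}

This answers \cite[Question~4]{Bor} affirmatively.

\subsection{Locally compact groups}

An amenable locally compact group need not be amenable as a discrete group, so Theorem~\ref{thm:bruck} does not apply to it directly.
We shall use Proposition~\ref{prop:average} with $I$ the coset space of a compact open subgroup.
The compact subgroup is handled by DeMarr's argument \cite{DeMarr}, carried out in a space of mappings.

An action by isometries is called \emph{continuous} if its orbit maps are continuous for the metric.
It is then jointly continuous.

\begin{lemma}[Compact groups]\label{lem:compact}
Let $D$ be a nonexpansive retract of a weakly compact convex set $C$.
Let a compact group $U$ act continuously by isometries on $D$ and on a nonempty metric space $Y$.
Suppose that $f_0\colon Y\to D$ is nonexpansive, and is equivariant on a possibly empty invariant set $Y_0\subseteq Y$.
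Then some equivariant nonexpansive mapping $Y\to D$ agrees with $f_0$ on $Y_0$.
\end{lemma}

\begin{proof}
Let $r\colon C\to D$ be a nonexpansive retraction.
Let $\mathcal E$ be the set of nonexpansive mappings $Y\to C$ that agree with $f_0$ on $Y_0$.
It is nonempty, convex, and compact for pointwise weak convergence.
The formula $(uf)(y):=u\,r f(u^{-1}y)$ defines self-mappings of $\mathcal E$ with $u(vf)=(uv)f$.
By Zorn's lemma there is a minimal nonempty closed convex invariant set $\mathcal E_0\subseteq\mathcal E$.
Choose $f\in\mathcal E_0$ and put $O:=\{uf:u\in U\}$.
Then $O\subseteq\mathcal E_0$ and $uO=O$ for all $u\in U$.

Fix $y\in Y$ and consider the seminorm $p(h):=\sup_{v\in U}\|h(vy)\|$.
It is lower semicontinuous for pointwise weak convergence, and each $u\in U$ is $p$-nonexpansive on $\mathcal E$.
On the compact set $Uy$, the members of $O$ are nonexpansive and take values in the norm-compact set $U\,rf(Uy)$.
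By the Arzel\`a--Ascoli theorem, $O$ is $p$-totally bounded.

Suppose that the $p$-diameter $\Delta$ of $O$ is positive.
Let $f_1,\dots,f_k\in O$ be a $\Delta/2$-net of $O$, and put $\Delta':=(1-\frac1{2k})\Delta$.
The set
$$
	\{h\in\mathcal E_0:p(h-h')\leq\Delta'\text{ for all }h'\in O\}
$$
contains $\frac1k\sum_jf_j$.
It is closed and convex, and it is invariant because $uO=O$.
By minimality it contains $O$, so $\Delta\leq\Delta'$, a contradiction.
As $y$ was arbitrary, $O$ consists of one mapping $h$.
This mapping takes values in $D$ and satisfies $uh=h$, so $h(uy)=u\,h(y)$ for all $u\in U$ and $y\in Y$.
\end{proof}

\begin{theorem}[Locally compact case]\label{thm:lc}
Let $C$ be a weakly compact convex subset of a Banach space, with FPP and CFPP.
Let $\mathcal G$ be a nonexpansive representation of an amenable locally compact group $G$ on a nonexpansive retract $D$ of $C$, such that $g\mapsto T_gx$ is norm-continuous for each $x\in D$.
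Then $\Fix\mathcal G$ is a nonempty nonexpansive retract of $C$.
\end{theorem}

\begin{proof}
Let $N$ be given by Theorem~\ref{thm:structure}.
Being solvable, it is amenable as a discrete group, so its common fixed point set is a nonexpansive retract of $C$ by Theorem~\ref{thm:bruck}.
This set is $G$-invariant by normality.
The group $G/N$ acts on it continuously by isometries, with common fixed point set $\Fix\mathcal G$.
We may therefore assume that $G$ acts on $D$ by isometries and has a compact open subgroup $U$.

The subgroups $H$ generated by $U$ and a countable set are open, hence amenable, and have countable $H/U$.
They form a directed family with union $G$.
By Theorem~\ref{thm:bruck-classical}(ii), we may also assume that $G/U$ is countable.

Let $r\colon C\to D$ be a nonexpansive retraction, and let $Z$ be the set of $U$-fixed points in $D$.
Apply Lemma~\ref{lem:compact} to $Y:=C$ with the trivial action, $Y_0:=Z$ and $f_0:=r$.
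It shows that $Z\neq\varnothing$ and gives a nonexpansive retraction $\rho\colon C\to Z$.
Next apply it to $Y:=D\times D$ with the diagonal action and the metric $\frac12\|x-x'\|+\frac12\|y-y'\|$, taking for $Y_0$ the diagonal and $f_0(x,y):=r(\frac{x+y}2)$.
This gives a $U$-equivariant midpoint map $m$ on $D$.
Hence the midpoint maps
$$
	m_{hU}(x,y):=h\,m(h^{-1}x,h^{-1}y),\qquad hU\in I:=G/U,
$$
are well defined and satisfy \eqref{eq:covariant}.
For a nonempty finite $F\subseteq G/U$ and $z\in Z$, put $P_Fz:=b_F\bigl((hz)_{hU\in G/U}\bigr)$.
By Proposition~\ref{prop:average}, the mapping $P_F\colon Z\to D$ is nonexpansive, $gP_Fz=P_{gF}z$, and
\begin{equation}\label{eq:lc}
	\|gP_Fz-P_Fz\|\leq\vartheta(gF,F)\diam C,
	\quad
	\|P_Fz-z\|\leq\max_{hU\in F}\|hz-z\|.
\end{equation}
In particular, $P_F(Z)\subseteq Z$ when $F$ is $U$-invariant.

We need $U$-invariant F{\o}lner sets.
Let $A\subseteq G$ be finite and $\eta>0$.
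Reiter's condition, pushed forward to $G/U$, gives a probability vector $q_0\in\ell^1(G/U)$ with $\|gq_0-q_0\|_1\leq\eta$ for $g\in A\cup U$.
Its average $q:=\int_Uuq_0\,du$ over the normalized Haar measure is $U$-invariant, and $\|gq-q\|_1\leq3\eta$ for $g\in A$.
The sets $F_t:=\{q>t\}$, $t>0$, are finite and $U$-invariant, and
$$
	\int_0^\infty|F_t|\,dt=1,
	\qquad
	\int_0^\infty|gF_t\triangle F_t|\,dt=\|gq-q\|_1.
$$
So some nonempty $F=F_t$ satisfies $\sum_{g\in A}|gF\triangle F|\leq3|A|\eta|F|$.

The family $\mathcal S:=\{T_g|_Z:g\in G\}$ is countable, since $T_g|_Z$ depends only on $gU$.
By \eqref{eq:lc}, the mappings $Q:=P_F\rho$ with $F$ as above verify the hypothesis of Lemma~\ref{lem:series}.
Thus $\Fix\mathcal G=\Fix T$ for a nonexpansive $T\colon C\to C$, and Theorem~\ref{thm:bruck-classical}(i) finishes the proof.
\end{proof}

A Banach space has the \emph{weak fixed point property} if all its weakly compact convex subsets have FPP.
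They then have CFPP as well, so we obtain the following.

\begin{corollary}
In a Banach space with the weak fixed point property, every nonexpansive representation of an amenable locally compact group on a weakly compact convex set, with norm-continuous orbit maps, has a common fixed point.
\end{corollary}

This applies, for instance, to $c_0$ \cite{Maurey}, where normal structure fails.
According to the recent preprints \cite{OpenAI,Barroso}, which are not used in our proofs, it also applies to all reflexive spaces and to all spaces isomorphic to $c_0$.

\subsection{Further directions}

By Theorem~\ref{thm:example}, the route through approximate fixed points ends exactly at amenability.
Our construction also uses inverses, in the definition of the maps $m_h$.
Two parts of Bruck's question are therefore left unanswered here.

\begin{question}
Does Theorem~\ref{thm:bruck} hold for all groups?
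Does it hold for all left amenable semigroups?
\end{question}

The set $K_G$ is not a counterexample to the first part if $G$ has a countably infinite amenable subgroup.
Indeed, the proof of Theorem~\ref{thm:example} shows that such a subgroup has no common fixed point, so $K_G$ fails FPP by Theorem~\ref{thm:single}.

For locally compact groups, weak compactness was needed in Lemma~\ref{lem:compact}, and we do not know whether Theorem~\ref{thm:characterization} has a topological version.

\begin{question}
Does every continuous action of an amenable locally compact group by isometries on a bounded closed convex set have approximate fixed points?
\end{question}

\end{document}
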